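\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Eb{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Fc{\mathcal{F}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\dnf{\mathrm{DNF}_{\oplus}}
\DeclareMathOperator{\cov}{cov}

\title[DNFs of parities and affine covers]{DNFs of parities and affine covers\\of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A DNF of parities is an OR of ANDs of affine functions over $\Fb_2$. How many terms does it need in order to compute a random Boolean function of $n$ variables? Equivalently, how many affine subspaces does it take to write a random subset of $\Fb_2^n$ as their union?

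By results of Cohen and Shinkar, the answer lies between $\Omega(2^n/(n\log n))$ and $O(2^n/n)$. We close this gap: the minimum number of terms is asymptotically almost surely between $1-o(1)$ and $1.1$ times $2^n/(n\log_2 n)$. For a set of values of $n$ with positive lower density, it is $(1+o(1))2^n/(n\log_2 n)$, so the counting bound is asymptotically exact. We prove corresponding results over every finite field and for random sets of every fixed density.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

By a \emph{flat} we mean an affine subspace of $\Fb_q^n$. For $A\subseteq\Fb_q^n$, let $\cov(A)$ be the smallest number of flats whose union is exactly $A$. Over $\Fb_2$ a flat is the solution set of a conjunction of parity constraints. Hence, for a Boolean function $f\colon\Fb_2^n\to\{0,1\}$, the quantity
\[ \dnf(f) := \cov\big(f^{-1}(1)\big) \]
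is the smallest top fan-in of an $\mathrm{OR}\circ\mathrm{AND}\circ\mathrm{XOR}$ circuit computing $f$. Such a circuit is called a \emph{DNF of parities}. The model was studied by Aleksanyan \cite{aleksanyan}, by Jukna \cite{jukna}, and by Cohen and Shinkar \cite{cohenshinkar}. We are interested in the complexity of a typical function, that is, in bounds that hold asymptotically almost surely (a.a.s.) as $n\to\infty$ for a uniformly random $f$.

For ordinary DNFs, where only subcubes are allowed, this is a classical question. The typical number of terms has order $2^n/(\log n\log\log n)$ by a lower bound of Kuznetsov \cite{kuznetsov} and an upper bound of Korshunov \cite{korshunov}. Pippenger \cite{pippenger} later improved the constant in the upper bound.

For DNFs of parities, Cohen and Shinkar \cite{cohenshinkar} proved that every function has complexity $O(2^n/n)$, and that this is tight up to a factor $O(\log n)$. For a random function this leaves the range
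\begin{equation} \label{eq:gap}
\Omega\left(\frac{2^n}{n\log n}\right) \le \dnf(f) \le O\left(\frac{2^n}{n}\right).
\end{equation}
To our knowledge, the order of magnitude has remained undetermined. The two standard approaches both stop at $2^n/n$. The usual pigeonhole argument, which works in any dense set, finds flats with only $\Theta(n)$ points. A random set contains flats with $\Theta(n\log n)$ points, but rounding a fractional cover by such flats loses the logarithm of their size.

We show that the lower bound in \eqref{eq:gap} has the correct order, and we locate the constant to within ten percent.

\begin{theorem} \label{thm:main}
A uniformly random Boolean function $f$ of $n$ variables a.a.s.\ satisfies
\[ (1-o(1))\,\frac{2^n}{n\log_2 n} \le \dnf(f) \le 1.1\cdot\frac{2^n}{n\log_2 n}. \]
Moreover, if $n\to\infty$ through values for which
\begin{equation} \label{eq:good_n}
n\ln n \le 2^k \le \tfrac34\, n\log_2 n \quad\text{for some integer } k,
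\end{equation}
then a.a.s.\ $\dnf(f)=(1+o(1))\,2^n/(n\log_2 n)$.
\end{theorem}

The integers satisfying \eqref{eq:good_n} have positive lower density. The same method applies to other fields and to biased sets. Put $H(p)=-p\ln p-(1-p)\ln(1-p)$.

\begin{theorem} \label{thm:general}
Fix a prime power $q$ and $0<p<1$. Let $A$ contain each point of $\Fb_q^n$ independently with probability $p$. Then a.a.s.
\[ \big(H(p)-o(1)\big)\frac{q^n}{n\ln n} \le \cov(A) \le \big(qH(p)+o(1)\big)\frac{q^n}{n\ln n}. \]
Along a set of values of $n$ with positive lower density, a.a.s.\ $\cov(A)=(H(p)+o(1))\,q^n/(n\ln n)$.
\end{theorem}

We do not determine the exact constant for the remaining values of $n$. Nor do we close the corresponding gap for the \emph{maximum} of $\dnf(f)$ over all functions. An upper bound $o(2^n/n)$ for that maximum would imply that every subset of $\Fb_2^n$ of density $1/2$ contains a flat with $\omega(n)$ points, which as far as we know is open.

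\subsection*{Proof outline}
We build the cover in rounds, following R\"odl's nibble method \cite{rodl}, as Pippenger \cite{pippenger} did for ordinary DNFs. Each round selects random flats inside $A$, with a bias towards uncovered points. The bias has a \emph{cost} per point, which is a relative entropy. There are $\exp((1+o(1))n\ln n)$ flats of the relevant dimension through a point. We show that a round can be carried out as long as the total cost of a flat stays below $(1-\eps)n\ln n$.

The first difficulty is that we must estimate probabilities of patterns on about $n\log n$ points. These probabilities are much smaller than $q^{-n}$, so we need estimates with small \emph{relative} error. We obtain them by thinning the selection weights until no point and no pair of points is overloaded. The resulting deficit is filled with singletons, a version of the equalizing coin flips used in graph colouring \cite{molloyreed}. The point loads are then exactly right and the pair loads are small, whatever happened in earlier rounds. A truncated second moment computation shows that few singletons are needed. This already gives the order of magnitude.

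The second difficulty is that the cost grows as the cover nears completion, while the size of a flat can change only by a factor $q$. We therefore divide the space into cells and stagger their progress, so that each flat passes through cells at many different stages. Only the average cost then matters. This step borrows the idea of spatial coupling from coding theory \cite{kru}. For the best choice of bias, the cost integrates to exactly $H(p)$.

\subsection*{Notations}
The parameters $q$ and $p$ are fixed, and $A$ is the random set of Theorem~\ref{thm:general}. We write
\[ V=\Fb_q^n, \qquad N=q^n, \qquad \La=n\ln n. \]
A $k$-flat is a flat of dimension $k$; singletons are $0$-flats. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every constant $C$. We always assume that $n$ is large, and it may tend to infinity along a subsequence.

\subsection*{Organization of the paper}
Section~\ref{sec:schedules} defines schedules and states the covering result on which the upper bounds rest. Section~\ref{sec:counting} contains the lower bound and an estimate on intersections of flats. The covering result is proved in Section~\ref{sec:thin}. We construct the staggered schedule in Section~\ref{sec:stagger} and deduce both theorems in Section~\ref{sec:proofs}.

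%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covers from schedules} \label{sec:schedules}

Fix $0<\beta\le1$. Think of a region of $V$ in which the uncovered points of $A$ have density $u\in(0,p]$ and the covered points have density $c=p-u$. We will give weight $0$ to the points outside $A$, weight $\beta$ to the covered points, and weight
\[ a(u):=\frac{1-\beta c}{u} \]
to the uncovered points of $A$. The mean weight is then $1$. The \emph{cost} of this bias is
\[ \kappa(u):=u\,a(u)\ln a(u)+c\,\beta\ln\beta. \]
We have
\begin{equation} \label{eq:basic}
1\le a(u)\le 1/u, \qquad 1-p\le u\,a(u)\le1, \qquad 0\le\kappa(u)\le\ln(1/u).
\end{equation}
Here $\kappa\ge0$ is Jensen's inequality for $x\ln x$, and the other bounds are immediate.

Fix an integer $m\ge0$, and let $\pi\colon V\to\Fb_q^m$ be the projection onto the first $m$ coordinates. The elements of $\Fb_q^m$ are called \emph{cells}.

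\begin{definition} \label{def:schedule}
A \emph{schedule} is a sequence of rounds $(W_t,h_t,s_t)$, $1\le t\le T$, where $W_t$ is a flat of $\Fb_q^m$, $h_t$ is a positive number, and $s_t$ is a power of $q$. Put $V_t=\pi^{-1}(W_t)$. For each cell $y$ define $u_0(y)=p$ and
\[ u_t(y)=\begin{cases}
u_{t-1}(y)\exp\big(-h_t\,a(u_{t-1}(y))\big) & \text{if } y\in W_t;\\
u_{t-1}(y) & \text{otherwise.}
\end{cases} \]
The \emph{cost of round $t$} and the \emph{length} of the schedule are, respectively,
\[ \kappa_t:=\frac1{|W_t|}\sum_{y\in W_t}\kappa(u_{t-1}(y))
\qquad\text{and}\qquad \sum_{t=1}^T\frac{h_t|V_t|}{s_t}. \]
\end{definition}

In round $t$ we will select flats of size $s_t$ inside $V_t$, so that a point of $V_t$ lies in about $h_t$ of them on average. The length is thus the anticipated total number of flats.

\begin{proposition} \label{prop:cover}
Fix $\beta$, $m$ and $0<\eps<1$. Suppose that for each $n$ we have a schedule of length $L$ such that
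\begin{enumerate}[(i)]
\item $T\le n$, and $n^{-2}\le h_t\le1$ and $n/\ln n\le s_t\le n\ln^2n$ for every $t$;
\item $s_t\kappa_t\le(1-\eps)\La$ for every $t$;
\item $n^{-3}\le u_T(y)\le n^{-2}$ for every cell $y$.
\end{enumerate}
Then a.a.s.\ $\cov(A)\le(1+o(1))L+o(N/\La)$.
\end{proposition}

We prove this in Section~\ref{sec:thin}. It will be used through the following consequence, which involves only a bounded number of rounds.

\begin{corollary} \label{cor:finite}
There is a constant $C=C(p,q)$ with the following property. Consider a schedule in which $\beta$, $m$, $T$, the flats $W_t$ and the numbers $h_t\in(0,1]$ do not depend on $n$. Suppose that $s_t/\La\to\theta_t>0$ and $\theta_t\kappa_t<1$ for every $t$. Then a.a.s.
\[ \cov(A)\le\left(\sum_{t=1}^T\frac{h_t|W_t|}{\theta_t\,q^m}
+\frac{C}{q^m}\sum_{y}\sqrt{u_T(y)}+o(1)\right)\frac N\La. \]
\end{corollary}

\begin{proof}
We append further rounds, treating the cells one at a time. While the current value $u$ of a cell $y$ exceeds $n^{-2}$, append the round $(\{y\},u,s)$, where $s$ is the largest power of $q$ not exceeding $\La/(2\ln(1/u))$. Then $n/(4q)\le s=O(\La)$, and $s\kappa(u)\le\La/2$ by \eqref{eq:basic}.

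Again by \eqref{eq:basic}, such a round multiplies $u$ by a factor between $e^{-1}$ and $e^{-(1-p)}$. So we append $O(\ln n)$ rounds in total, and the extended schedule satisfies (i)--(iii) for some fixed $\eps>0$.

The round $(\{y\},u,s)$ contributes at most
\[ 2q\,u\ln(1/u)\,\frac{N}{q^m\La}\le 2q\sqrt u\,\frac{N}{q^m\La} \]
to the length. Summing a geometric series for each cell proves the claim with $C=2q/(1-e^{-(1-p)/2})$.
\end{proof}

Taking $m=T=0$ gives $\cov(A)=O(N/\La)$ a.a.s., which closes the gap in \eqref{eq:gap}. Cells are needed only for the constants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flats and counting} \label{sec:counting}

\subsection{The lower bound}
This is the standard counting argument, the analogue of Kuznetsov's bound \cite{kuznetsov,pippenger}.

\begin{lemma} \label{lem:lower}
A.a.s.\ $\cov(A)\ge(H(p)-o(1))N/\La$.
\end{lemma}

\begin{proof}
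Let $k=\lceil\log_q(n\ln^2n)\rceil$. A flat of dimension at most $k$ is the affine span of $k+1$ points, so there are at most $N^{k+1}=e^{(1+o(1))\La}$ such flats. A given $k$-flat lies in $A$ with probability at most $p^{n\ln^2n}$. Hence a.a.s.\ $A$ contains no $k$-flat.

Also, a.a.s.\ $\big||A|-pN\big|\le N^{2/3}$, and each particular set of such a size has probability $e^{-(H(p)+o(1))N}$. At most $e^{(1+o(1))M\La}$ sets are unions of at most $M$ flats of dimension at most $k$. If $M\le(H(p)-\delta)N/\La$ for a fixed $\delta>0$, those of the above size have total probability $o(1)$.
\end{proof}

\subsection{Intersections of flats}
Let $W$ be a flat of $\Fb_q^m$, let $U=\pi^{-1}(W)$, and let $s=q^k$ satisfy $n/\ln n\le s\le n\ln^2n$. Write $\Fc(W,s)$ for the family of $k$-flats $F$ with $\pi(F)=W$. Each member has exactly $s/|W|$ points over each cell of $W$. The family is invariant under the translations preserving $U$, so all points of $U$ lie in the same number of members.

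\begin{lemma} \label{lem:intersect}
Fix $0<\eps<1$ and let $v\in U$. Let $F,F'$ be independent, uniformly random members of $\Fc(W,s)$ containing $v$, and let $P_j=\Pb(\dim(F\cap F')=j)$. Then
\[ \sum_{j=1}^kP_jB_j\le N^{-1/2}, \qquad\text{where}\quad
B_j:=\min\big\{n^{3q^j},\,e^{(1-\eps/2)\La}\big\}. \]
\end{lemma}

\begin{proof}
Regard $U$ as a vector space with origin $v$. A uniformly random $k$-dimensional subspace lies in a given hyperplane with probability at most $q^{-k}$. If it does not project onto $W$, then it lies in one of at most $q^m$ specified hyperplanes. So at least half of all $k$-dimensional subspaces belong to $\Fc(W,s)$.

The space $F$ has at most $s^j$ subspaces of dimension $j$. Each of them lies in a uniformly random $k$-dimensional subspace with probability
\[ \prod_{i=0}^{j-1}\frac{s-q^i}{|U|-q^i}\le\left(\frac s{|U|}\right)^j. \]
Therefore $P_j\le2(s^2/|U|)^j\le N^{-(1-\eps/8)j}$ for $j\ge1$.

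If $q^j\le n^{1-\eps/4}$, then $B_j=N^{o(1)}$ and $P_jB_j\le N^{-3/4}$. Otherwise $N^j\ge e^{(1-\eps/4)\La}$, and so $P_jB_j\le e^{-\eps\La/8}\le N^{-3/4}$. The sum has $O(\ln n)$ terms, which completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thin weights} \label{sec:thin}

This section proves Proposition~\ref{prop:cover}. Fix a schedule satisfying its hypotheses. All estimates will be uniform in the round and in the points concerned.

\subsection{The process}
Each round selects some flats contained in $A$, possibly including singletons. A point is \emph{hit} in a round if it belongs to a flat selected in that round.

We describe round $t$, given $A$ and the earlier selections. Write $h=h_t$, $s=s_t$ and $\Fc=\Fc(W_t,s)$, and let $D$ be the number of members of $\Fc$ through a point of $V_t$. For $v\in V_t$ put
\[ \varphi_v=\begin{cases}
0&\text{if } v\notin A;\\
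a\big(u_{t-1}(\pi(v))\big)&\text{if $v\in A$ has not yet been hit};\\
\beta&\text{if $v\in A$ has been hit.}
\end{cases} \]
The \emph{target rate} is $r_v=h\varphi_v$ for $v\in V_t$, and $r_v=0$ for $v\notin V_t$. By \eqref{eq:basic} and (iii), every nonzero $\varphi_v$ lies in $[\beta,n^3]$. For $S\subseteq V_t$ let $\varphi(S)=\prod_{v\in S}\varphi_v$.

Call $F\in\Fc$ \emph{clean} if it meets every previously selected flat in at most one point. Call it \emph{light} if $\varphi(E)\le e^{(1-\eps/2)\La}$ for every flat $E\subseteq F$. Define
\[ w(F)=\begin{cases} h\,\varphi(F)/D&\text{if $F$ is clean and light};\\ 0&\text{otherwise,}\end{cases} \]
and define the \emph{loads} of points and of pairs of distinct points by
\[ \ell(v)=\sum_{F\ni v}w(F), \qquad \ell(v,v')=\sum_{F\ni v,v'}w(F). \]

Next we thin these weights. Let $\eta=e^{-\sqrt n}$. Put $w'(F)=0$ if $w(F)=0$ or if $F$ contains a pair of load greater than $\eta$. For all other $F\in\Fc$ put
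\[ w'(F)=w(F)\cdot\min_{v\in F}\,\min\{1,\,r_v/\ell(v)\}. \]
Extend $w'$ to singletons by
\[ w'(\{v\})=r_v-\sum_{F\in\Fc:\,v\in F}w'(F)\ \ge0. \]
For every outcome of the earlier rounds, these weights satisfy
\begin{equation} \label{eq:thin}
\sum_{F\ni v}w'(F)=r_v \qquad\text{and}\qquad \sum_{F\ni v,v'}w'(F)\le\eta\quad(v\ne v'),
\end{equation}
where the first sum includes the singleton.

Finally, take independent Poisson variables with means $w'(F)$, one for each member of $\Fc$ and each singleton. Select the flats whose variable is positive. Only flats contained in $A$ have positive weight.

\subsection{Local independence}
The \emph{history} $Y_t(v)$ of a point records whether $v\in A$ and in which of the first $t$ rounds it was hit. The target rate of $v$ in round $t$ is a function of $Y_{t-1}(v)$. By \eqref{eq:thin}, conditionally on the whole past, $v$ is hit with probability exactly $1-e^{-r_v}$. Induction on $t$ therefore gives
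\begin{equation} \label{eq:marginal}
\Pb\big(v\in A\text{ and $v$ is not hit in rounds }1,\dots,t\big)=u_t(\pi(v)).
\end{equation}
In particular, in round $t$ we have, for $v\in V_t$,
\begin{equation} \label{eq:phi}
\Eb\,\varphi_v=1 \qquad\text{and}\qquad \Eb\,[\varphi_v\ln\varphi_v]=\kappa\big(u_{t-1}(\pi(v))\big).
\end{equation}

Let $Q_t$ be the product, over $v\in V$, of the laws of the individual histories $Y_t(v)$. For $S\subseteq V$ write $Y_t(S)=(Y_t(v))_{v\in S}$. Let $\mathcal C_t^i(S)$ be the event that every flat selected in the first $t$ rounds meets $S$ in at most $i$ points.

\begin{lemma} \label{lem:local}
There is a negligible $\zeta$ such that, for all $0\le t\le T$, all $S\subseteq V$ with $|S|\le n^2$, and all assignments $\omega$ of histories to the points of $S$,
\begin{align}
\Pb\big(Y_t(S)=\omega,\ \mathcal C^1_t(S)\big)&\ge(1-\zeta)\,Q_t\big(Y_t(S)=\omega\big), \label{eq:local_lower}\\
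\Pb\big(Y_t(S)=\omega,\ \mathcal C^2_t(S)\big)&\le(1+\zeta)\,Q_t\big(Y_t(S)=\omega\big). \label{eq:local_upper}
\end{align}
\end{lemma}

\begin{proof}
For $t=0$ the histories are independent. Consider one round and condition on everything before it. Let $Z\subseteq S$ be the set of points that $\omega$ requires to be hit in this round. Put $b_v=1-e^{-r_v}$. The corresponding transition probability in the product model is
\[ \Pi=\prod_{v\in Z}b_v\prod_{v\in S\setminus Z}e^{-r_v}. \]
If $r_v=0$ for some $v\in Z$, the transition is impossible in both models. Otherwise $r_v\ge\beta n^{-2}$, and hence $b_v\ge n^{-3}$, for all $v\in Z$.

Group the flats according to their intersection with $S$, which we call their trace. Selections in different groups are independent. By \eqref{eq:thin}, the flats with trace $\{v\}$ have total weight between $r_v-n^2\eta$ and $r_v$. The flats whose trace has at least two points have total weight at most $n^4\eta$. Thus the probability that the set of hit points of $S$ is $Z$, and no selected trace has more than one point, is at least
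\[ e^{-n^4\eta}\prod_{v\in Z}(b_v-n^2\eta)\prod_{v\in S\setminus Z}e^{-r_v}
\ \ge\ e^{-n^4\eta}(1-n^5\eta)^{n^2}\,\Pi. \]

Now allow traces of size two, and sum over the set $\Gamma$ of pairs in $Z$ that occur as selected traces. All pairs of $\Gamma$ occur with probability at most $\eta^{|\Gamma|}$. Each point of $Z$ outside these pairs must occur as a one-point trace, and no point of $S\setminus Z$ may do so. Compared with $\Pi$, we omit at most $2|\Gamma|$ factors $b_v$. So the probability that the set of hit points of $S$ is $Z$, and no selected trace has more than two points, is at most
\[ e^{n^4\eta}\,\Pi\sum_\Gamma(n^6\eta)^{|\Gamma|}\ \le\ e^{n^4\eta}(1+n^6\eta)^{n^4}\,\Pi. \]

In both bounds the coefficient of $\Pi$ differs negligibly from $1$, and $\Pi$ depends on the past only through the histories of the points of $S$. Multiplying over at most $n$ rounds proves the lemma.
\end{proof}

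\subsection{The loss from thinning}
We will use Hoeffding's inequality \cite{hoeffding}: a sum of $j$ independent variables, each taking values in an interval of length $b$, exceeds its mean by $x>0$ with probability at most $\exp(-2x^2/(jb^2))$.

\begin{lemma} \label{lem:loads}
In every round $t$ and for every $v\in V_t$, the quantity $\Eb(\ell(v)-r_v)^2$ is negligible, and
\[ \Eb\sum_{v'\ne v}\ell(v,v')^2\le2sN^{-1/2}. \]
\end{lemma}

\begin{proof}
Write $Q=Q_{t-1}$ and $M_v=\Eb\,\varphi_v^2$. Then $M_v\le n^3$ and $\Eb\,r_v^2=h^2M_v$.

We first bound $\Eb[\ell(v)r_v]$ from below. Fix $F\in\Fc$ containing $v$. By \eqref{eq:phi}, the measure $Q^*$ with density $\varphi(F)$ with respect to $Q$ is a product probability measure. Under $Q^*$, the variables $\ln\varphi_x$ for $x\in F$ are independent and lie in an interval of length $4\ln n$. Their means are nonnegative and add up to $s\kappa_t\le(1-\eps)\La$, since $F$ is evenly distributed over the cells of $W_t$. Hence, for every flat $E\subseteq F$,
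\[ Q^*\big(\ln\varphi(E)>(1-\eps/2)\La\big)
\le\exp\left(-\frac{2(\eps\La/2)^2}{16s\ln^2n}\right)
\le\exp\left(-\frac{\eps^2n}{32\ln^2n}\right). \]
There are only $\exp(O(\ln^2n))$ flats $E\subseteq F$. So $Q^*(F\text{ is not light})\le\zeta'$ for a negligible $\zeta'$, and
\[ \Eb_Q\big[\varphi_v\,\varphi(F)\mathbf 1_{\{F\text{ light}\}}\big]
=\Eb_{Q^*}\big[\varphi_v\mathbf 1_{\{F\text{ light}\}}\big]\ge M_v-n^3\zeta'. \]
Lightness is determined by $Y_{t-1}(F)$, and $F$ is clean exactly when $\mathcal C^1_{t-1}(F)$ holds. Applying \eqref{eq:local_lower} and summing over $F\ni v$ gives
\begin{equation} \label{eq:mixed}
\Eb[\ell(v)r_v]\ge(1-\zeta)h^2(M_v-n^3\zeta').
\end{equation}

Next let $F,F'\in\Fc$ both contain $v$, and let $E=F\cap F'$ have dimension $j$. If both flats are clean, then $\mathcal C^2_{t-1}(F\cup F')$ holds. Apply \eqref{eq:local_upper}, keep only the lightness constraint on $E$, and integrate out the points outside $E$ using \eqref{eq:phi}. This yields
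\[ \Eb[w(F)w(F')]\le(1+\zeta)\frac{h^2}{D^2}\,
\Eb_Q\Big[\varphi(E)^2\,\mathbf 1_{\{\varphi(E)\le e^{(1-\eps/2)\La}\}}\Big]. \]
For $j=0$ the last expectation is at most $M_v$. For $j\ge1$ it is at most $B_j\,\Eb_Q\varphi(E)=B_j$. Lemma~\ref{lem:intersect} now gives
\begin{equation} \label{eq:square}
\Eb\,\ell(v)^2\le(1+\zeta)h^2\big(M_v+N^{-1/2}\big).
\end{equation}
The first assertion follows by expanding the square and using \eqref{eq:mixed} and \eqref{eq:square}.

For the second assertion, note that
\[ \sum_{v'\ne v}\ell(v,v')^2=\sum_{F,F'\ni v}w(F)w(F')\big(|F\cap F'|-1\big). \]
Only pairs with $j\ge1$ contribute. By the same estimate, the expectation is at most $(1+\zeta)h^2sN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Cover $A$ by the selected flats together with one singleton for each point of $A$ that is never hit.

We first count singletons. In any round, the definition of $w'$ gives
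\[ \sum_{F\in\Fc}\big(w(F)-w'(F)\big)
\le\sum_{v\in V_t}|\ell(v)-r_v|+\frac1\eta\sum_{v\in V_t}\sum_{v'\ne v}\ell(v,v')^2, \]
and
\[ \sum_{v}w'(\{v\})\le\sum_{v\in V_t}|\ell(v)-r_v|+s\sum_{F\in\Fc}\big(w(F)-w'(F)\big). \]
By Lemma~\ref{lem:loads} and the Cauchy--Schwarz inequality, the expected number of singletons selected in all rounds is $N$ times a negligible quantity. By \eqref{eq:marginal} and (iii), the expected number of points of $A$ that are never hit is at most $N/n^2$. Markov's inequality shows that a.a.s.\ our cover has $o(N/\La)$ singletons.

Now we count the other flats. Given the past, the number of members of $\Fc$ selected in round $t$ is dominated by a Poisson variable with mean $s^{-1}\sum_vr_v$. We have $\Eb\sum_vr_v=h|V_t|$. For $|S|=2$ the event $\mathcal C^2_{t-1}(S)$ always holds, so \eqref{eq:local_upper} gives $\Eb[r_vr_{v'}]\le(1+\zeta)h^2$ for $v\ne v'$. Therefore
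\[ \operatorname{Var}\Big(\sum_vr_v\Big)\le h^2\big(n^3|V_t|+\zeta|V_t|^2\big). \]
By Chebyshev's inequality, $\sum_vr_v\le(1+1/n)h|V_t|$ except with negligible probability. Since $h|V_t|/s\ge\sqrt N$, a second application shows that at most $(1+2/n)h|V_t|/s$ members of $\Fc$ are selected, again except with negligible probability. A union bound over the rounds finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A staggered schedule} \label{sec:stagger}

When the numbers $h_t$ are small, the recursion in Definition~\ref{def:schedule} approximates the differential equation
\begin{equation} \label{eq:ode}
(\ln\bar u)'=-a(\bar u), \qquad \bar u(0)=p.
\end{equation}
Its solution is $\bar u(\tau)=p-c(\tau)$ for $0\le\tau<\la$, where
\[ c(\tau)=\frac{1-e^{-\beta\tau}}\beta \qquad\text{and}\qquad \la=-\frac{\ln(1-\beta p)}\beta. \]
Note that $\bar u(\tau)\to0$ as $\tau\to\la$. The cost along this solution is
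\begin{equation} \label{eq:g}
\begin{split}
g(\tau):=\kappa(\bar u(\tau))&=\ln\beta-e^{-\beta\tau}\ln\big(1-(1-\beta p)e^{\beta\tau}\big)\\
&=\ln\beta+\sum_{j\ge1}\frac{(1-\beta p)^j}{j}\,e^{(j-1)\beta\tau}.
\end{split}
\end{equation}
Thus $g$ is strictly increasing and convex, with $g(0)=\ln(1/p)$. Differentiation confirms that, with $c=c(x)$,
\begin{equation} \label{eq:K}
K(x):=\int_0^xg(\tau)\,d\tau=(1-\beta c)x+(x-c)\ln\beta+(p-c)\ln(p-c)-p\ln p.
\end{equation}
The formula extends to $x=\la$ with $0\ln0=0$.

We will use flats of two consecutive dimensions. In the next statement, $x$ is the part of the total time $\la$ assigned to the larger flats.

\begin{proposition} \label{prop:stagger}
Fix $0<\beta\le1$, $\theta>0$ and $0\le x\le\la$ such that
\begin{enumerate}[(a)]
\item $x=0$ or $\theta K(x)<x$;
\item $\theta K(\la)<x+q(\la-x)$.
\end{enumerate}
Suppose that $q^{k}/\La\to\theta$ for some integers $k=k(n)$. Then a.a.s.
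\[ \cov(A)\le\left(\frac{x+q(\la-x)}\theta+o(1)\right)\frac N\La. \]
\end{proposition}

\begin{proof}
Flats of \emph{type} $i\in\{0,1\}$ will have size $q^{k-i}$.

\smallskip
\emph{Step 1: sharing the time between the types.}
We claim that Lebesgue measure on $[0,\la)$ is a sum of nonnegative measures $\mu_0$ and $\mu_1$, of total masses $|\mu_0|=x$ and $|\mu_1|=\la-x$, such that
\begin{equation} \label{eq:split}
\theta q^{-i}\int g\,d\mu_i<|\mu_i| \qquad\text{whenever }\mu_i\ne0.
\end{equation}
If $x\in\{0,\la\}$, this is (b). If $\theta K(\la)<\la$, take both measures proportional to Lebesgue measure.

In the remaining case, move $\mu_0$ linearly from Lebesgue measure on $[0,x]$ to $x/\la$ times Lebesgue measure on $[0,\la)$. The quantity $\theta\int g\,d\mu_0$ starts below $x$, by (a), and ends at a value at least $x$. Stop when it is just below $x$. Then (b) gives $\theta\int g\,d\mu_1<q(\la-x)$, as claimed. From now on we ignore a type whose measure is zero.

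\smallskip
\emph{Step 2: discretization.}
Fix $\delta>0$. Choose $\la'<\la$ so close to $\la$ that $\bar u(\la')<\delta$ and the restrictions $\mu_i'$ of $\mu_i$ to $[0,\la']$ are nonzero and still satisfy \eqref{eq:split}. Let $\nu_i=\mu_i'/|\mu_i'|$, and choose $\gamma>0$ with $\theta q^{-i}\int g\,d\nu_i\le1-4\gamma$ for each type. Then choose $\rho>0$ such that
\begin{equation} \label{eq:rho}
g(\tau')\le g(\tau)+\gamma/\theta \qquad\text{for all }\tau,\tau'\in[0,\la']\text{ with }\tau'\le\tau+\rho.
\end{equation}

For an integer $d$, let $f_i\colon\Fb_q^d\to[0,\la']$ list the quantiles
\[ \min\{\tau:\nu_i([0,\tau])\ge jq^{-d}\}, \qquad 1\le j\le q^d, \]
in any order. The proportion of these values that are at most $\tau$ does not exceed $\nu_i([0,\tau])$. Since $g$ is continuous on $[0,\la']$, we may fix $d$ so large that
\begin{equation} \label{eq:quantiles}
\theta q^{-i}\cdot q^{-d}\sum_{\xi\in\Fb_q^d}g(f_i(\xi))\le1-3\gamma.
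\end{equation}

Finally, let $R$ be a large constant and put $h=\la'/R$. Define $\hat u_0=p$ and $\hat u_{l+1}=\hat u_l\exp(-h\,a(\hat u_l))$. This is Euler's method for \eqref{eq:ode} in the variable $\ln\bar u$. It converges uniformly on $[0,\la']$, where $\bar u$ is bounded away from zero. For large $R$ we therefore have $h\le\min\{1,\delta,\rho/4\}$ and
\begin{equation} \label{eq:euler}
\hat u_R<\delta, \qquad \kappa(\hat u_l)\le g(lh)+\gamma/\theta\quad(0\le l\le R).
\end{equation}

\smallskip
\emph{Step 3: cells and lines.}
Take $m=dR$ and write a cell as $y=(y_1,\dots,y_R)$ with $y_j\in\Fb_q^d$. Give type $0$ to $\lfloor|\mu_0'|/h\rfloor$ of the indices $j$, and type $1$ to the others. Put $\tau_j(y)=f_i(y_j)$, where $i$ is the type of $j$, and let
\[ G_y(\tau)=h\cdot\big|\{j:\tau_j(y)\le\tau\}\big|. \]
Call $y$ \emph{regular} if $G_y(\tau)\le\tau+\rho$ for all $\tau\ge0$. Call it \emph{very regular} if the same holds with $\rho/2$ in place of $\rho$.

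For a uniformly random cell, $G_y(\tau)$ has mean at most
\[ \mu_0'([0,\tau])+\mu_1'([0,\tau])+h\le\tau+\rho/4 \]
and variance at most $\la^2/R$. It suffices to check regularity at the values taken by the $f_i$, of which there are at most $2q^d$. By Chebyshev's inequality, for large $R$ all but a proportion $\delta$ of the cells are very regular.

A \emph{line in direction $j$} is a set of $q^d$ cells obtained by varying $y_j$ and fixing the other blocks. It is a flat of $\Fb_q^m$. Call a line \emph{usable} if all its cells are regular. Changing one block changes $G_y$ by at most $h$, so all $R$ lines through a very regular cell are usable.

\smallskip
\emph{Step 4: the schedule.}
Give the line through $y$ in direction $j$ the key
\[ -\sum_{j'\ne j}\tau_{j'}(y)=\tau_j(y)-\sum_{j'=1}^R\tau_{j'}(y). \]
The left-hand side shows that the key depends only on the line. The right-hand side shows that the lines through a fixed cell $y$ are ordered by their values $\tau_j(y)$. List the usable lines by increasing key, breaking ties arbitrarily. For each line $W$ on this list, take a round $(W,h,q^{k-i})$, where $i$ is the type of its direction.

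Consider the round of a line $W$ in direction $j$. Suppose that a cell $y\in W$ has taken part in $l$ earlier rounds, so that its current value is $\hat u_l$. These rounds have distinct directions $j'$, all with $\tau_{j'}(y)\le\tau_j(y)$. As $y$ is regular, $lh\le\tau_j(y)+\rho$; also $lh\le\la'$. By \eqref{eq:rho} and \eqref{eq:euler},
\[ \kappa(\hat u_l)\le g(\tau_j(y))+2\gamma/\theta. \]
Averaging over $y\in W$ and using \eqref{eq:quantiles}, we find that the cost of this round satisfies $\theta q^{-i}\kappa_t\le1-\gamma$. So Corollary~\ref{cor:finite} applies.

Lines in the same direction are disjoint. Hence each direction of type $i$ contributes at most $hq^i/\theta$ to the first sum in the corollary, and that sum is at most $(x+q(\la-x)+q\delta)/\theta$. Every very regular cell ends with the value $\hat u_R<\delta$, so the second term in the corollary is at most $C(\sqrt\delta+\delta)$. Since $\delta>0$ was arbitrary, the proposition follows.
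\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems} \label{sec:proofs}

Both lower bounds follow from Lemma~\ref{lem:lower}. For the upper bounds we choose $k=k(n)$ so that $q^k/\La$ stays in a compact subinterval of $(0,\infty)$. Every subsequence then has a further subsequence along which this ratio converges. We may therefore assume that $q^k/\La\to\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\beta=1$ and write $H=H(p)$. Then $\la=-\ln(1-p)$, and \eqref{eq:K} gives $K(\la)=H$.

For any fixed $0<\delta<1$ we can choose $k$ so that
\[ (1-\delta)\la/H\le q^k/\La\le(1-\delta)q\la/H. \]
Proposition~\ref{prop:stagger} with $x=0$ gives the constant $q\la/\theta\le qH/(1-\delta)$. This proves the general upper bound.

We claim that the constant $H$ is attained if $\theta=(\la+(q-1)z)/H$ for some $0\le z<\la$ satisfying
\begin{equation} \label{eq:z}
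z=0 \qquad\text{or}\qquad \theta(1-p)\big(1+\ln(1/z)\big)\ge q.
\end{equation}
By \eqref{eq:g},
\[ g(\la-t)=-(1-p)e^t\ln(1-e^{-t})\ge(1-p)\ln(1/t). \]
Integrating over $0<t<z$ and using \eqref{eq:z}, we get $\theta(H-K(\la-z))\ge qz$. So $x_0=\la-z$ satisfies
\[ \theta K(x_0)\le x_0 \qquad\text{and}\qquad \theta K(\la)=x_0+q(\la-x_0). \]
Since $K(x)/x$ is strictly increasing, conditions (a) and (b) of Proposition~\ref{prop:stagger} hold for every $0<x<x_0$. Letting $x$ tend to $x_0$ proves the claim.

Condition \eqref{eq:z} holds for all sufficiently small $z\ge0$. Hence the constant $H$ is attained whenever $q^k/\La$ stays in a certain interval $[\theta',\theta'']$ with $0<\theta'<\theta''$. For each $k$, the corresponding values of $n$ form an interval $[n_k,(\theta''/\theta'+o(1))n_k]$, and $n_{k+1}/n_k\to q$. The union of these intervals has positive lower density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
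Here $q=2$ and $p=1/2$, so $H(p)N/\La=2^n/(n\log_2n)$.

Suppose first that \eqref{eq:good_n} holds. In the preceding proof we then have $\la=H=\ln2$ and $\theta=1+z/\ln2$, with $0\le z\le3/4-\ln2<0.057$. For $z>0$, condition \eqref{eq:z} reads
\[ (1+z/\ln2)\big(1+\ln(1/z)\big)\ge4. \]
If $z\le e^{-3}$, the second factor is at least $4$. If $e^{-3}<z<0.057$, the product exceeds $1.07\cdot3.86>4$. This proves the second assertion of the theorem.

For general $n$, choose $k$ with $1/2<2^k/(n\log_2n)\le1$. We may assume that this ratio tends to $1-\xi$ for some $0\le\xi\le1/2$, so that $\theta=(1-\xi)/\ln2$. Take
\[ \beta=1/3, \qquad \la=3\ln(6/5), \qquad x=2\la\xi. \]
If its hypotheses hold, Proposition~\ref{prop:stagger} gives a.a.s.
\[ \dnf(f)\le\big(2\la+o(1)\big)\frac{2^n}{n\log_2n}, \]
which suffices because $2\la=1.0939\ldots<1.1$.

To verify the hypotheses, define
\[ \Psi(\xi)=\frac{K(2\la\xi)}{2\la\xi\ln2}=\frac1{\ln2}\int_0^1g(2\la\xi t)\,dt, \qquad \Psi(0)=1. \]
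It is enough to show that
\begin{equation} \label{eq:psi}
\Psi(\xi)<\frac1{1-\xi} \qquad\text{for all }0<\xi\le1/2.
\end{equation}
Indeed, this gives (a), and its case $\xi=1/2$ says that $K(\la)<2\la\ln2$, which is (b).

The function $\Psi$ is convex because $g$ is. The function $1/(1-\xi)$ lies above its tangent lines at $0$, $1/4$ and $1/2$, which are $1+\xi$, $(8+16\xi)/9$ and $4\xi$. Evaluating \eqref{eq:K} at three values of $c$, with $x=-3\ln(1-c/3)$, gives the following table, rounded to four decimals.
\[
\begin{array}{c|c|c|c|c|c}
c&\xi&\Psi(\xi)&1+\xi&(8+16\xi)/9&4\xi\\ \hline
1/6&0.1568&1.1529&1.1568&1.1676&\\
2/5&0.3924&1.5330&&1.5866&1.5698\\
1/2&0.5000&1.9803&&&2.0000
\end{array}
\]
These values of $\xi$ divide $(0,1/2]$ into three intervals. By convexity, $\Psi$ lies strictly below the first tangent line on the first interval, below the second on the second, and below the third on the third. This proves \eqref{eq:psi} and the theorem.
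\end{proof}

\end{document}
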